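\documentclass[11pt]{article}
\usepackage{natbib}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Social Learning under Platform Influence:\\ A Short Proof of the Two-Agent Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A platform that shows its users like-minded content can lead them either to consensus or to lasting disagreement. Candogan, Immorlica, Light and Anunrojwong proved that, on a large and dense stochastic block model with two blocks, the outcome for every agent is predicted by a system of only two agents. We give a short, self-contained proof of this theorem. We freeze the platform's recommendations, which makes the two-agent system linear, and show that its solution, lowered by a small constant, is a lower bound on every opinion. The bound remains valid while agents change sides, so the nonlinear part of the dynamics never has to be solved. The same argument proves the characterization of the two-agent system, on which the original proof relies. The constants do not depend on how sharply the platform switches its recommendation.
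\end{abstract}

\section{Introduction}\label{sec:intro}

People who form opinions online hear both from their contacts and from a recommendation algorithm. Contacts pull opinions together, while an algorithm that serves agreeable content can hold them apart. \citet{CILA} model these two forces by adding a platform to continuous-time DeGroot learning. The platform pulls agents with positive opinions toward $1$ and agents with negative opinions toward $-1$, and it interpolates linearly on a narrow band $[-\epsilon,\epsilon]$.

Their main result (their Theorem 2) concerns a stochastic block model with a left block and a right block. With probability tending to one, every agent eventually stays close to the limiting opinion of her block's representative in a two-agent system. Explicit conditions on the initial opinions determine whether this limit is a consensus or a persistent disagreement.

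The original proof has two layers. The first analyzes the two-agent system. It uses a four-case study of a linear trajectory, and then an eigenvector computation with Taylor expansions in $\epsilon$ to carry the trajectory across the band (their Lemmas 1--3). The second layer encloses the network between the solutions of four auxiliary nonlinear equations with perturbed interaction rates. It proves that these solutions are ordered, applies a comparison theorem under the hypothesis that the two blocks' envelopes stay apart, and removes the perturbation by continuity in the parameters (their Lemma 5 and the argument after it).

We replace both layers by one comparison, which rests on two observations. First, the platform never shows content to the left of $-1$. If we pretend that left agents always receive $-1$, we can only underestimate opinions, \emph{even after those agents have entered or crossed the band}. Hence a linear system gives a lower bound in the consensus case as well as in the disagreement case. Second, the platform term damps every opinion at rate $b$. A constant safety margin therefore absorbs the irregularity of the network for all time, and the interaction rates need not be perturbed. Upper bounds follow by exchanging left and right.

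The complete proof is in Appendices \ref{ap:lemmas} and \ref{ap:main}. The only outside results it uses are the Chernoff bound and the existence and uniqueness of solutions of Lipschitz differential equations.

\subsection{Related Work}

The model, conditions PD and CO, and Theorems \ref{thm:two} and \ref{thm:main} below are due to \citet{CILA}. We keep three of their ideas: concentration of the degrees, comparison with trajectories started at the extreme initial opinions, and the explicit solution of the linear system that governs two agents of opposite signs. They use that linear system up to the time at which it reaches the band. Our contribution is to use it beyond that time, as a one-sided bound with a constant margin.

The closest later work is by \citet{AM}. Their Theorem 6, modeled on the same result, states a two-block approximation for increasing Lipschitz platform functions. Like Proposition \ref{prop:any} below, it takes the convergence of the two-agent system as a hypothesis. \citet{XBJ} approximate a different nonlinear opinion model by a graphon system, in $L^2$ and on a time horizon that grows with the network. \citet{Bou} reduces threshold dynamics on equitable partitions to a quotient system and shows that hyperbolic equilibria survive small departures from equitability. For linear learning, a reduction to one agent per type appears in \citet{GJ}.

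Looking at the first time a solution touches a barrier is the classical method behind the comparison theorems of \citet{Mul} and \citet{Kam}; see also \citet{Wal}. We claim no novelty for the method, and we write out the few lines of it that we need.

\section{Opinion Dynamics}\label{sec:model}

Finitely many agents are divided into a left block $L$ and a right block $R$. We write $g(i)\in\{L,R\}$ for the block of agent $i$, and $\bar g$ for the block opposite to $g$. Let $W=(w_{ij})$ be a nonnegative matrix whose rows sum to one, and let $a,b,\epsilon>0$. Opinions follow
\begin{equation}\label{eq:dyn}
\dot x_i=a\sum_j w_{ij}(x_j-x_i)+b\bigl(s(x_i)-x_i\bigr),
\qquad s(u)=\max\{-1,\min\{1,u/\epsilon\}\}.
\end{equation}
The right-hand side is globally Lipschitz, so each initial vector determines a unique $C^1$ solution on $[0,\infty)$. Initial opinions satisfy $x_i(0)\in X_{g(i)}$, where $X_L\subset(-\infty,0]$ and $X_R\subset[0,\infty)$ are nonempty finite sets.

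Fix $\beta\in[0,1]$, and put $\alpha=a\beta$ and $\mu=b/(2\alpha+b)$. The weight that agent $i$ gives to the other block is
\[
\beta_i=\sum_{j:\,g(j)\ne g(i)}w_{ij}.
\]
We call $W$ \emph{$\delta$-equitable} if $|\beta_i-\beta|\le\delta$ for every $i$. This is the only property of the network that the proof uses.

\subsection{Remarks On The Assumptions}

\noindent\textbf{Small $\epsilon$.} \citet{CILA} assume that $\epsilon$ is small enough for their two-agent characterization to hold. That characterization is stated for all $\epsilon$ below a threshold that depends on the primitives, and Theorems \ref{thm:two} and \ref{thm:main} are stated in the same way. The assumption can also be read as admitting any $\epsilon$ for which the two-agent system reaches the stated equilibrium outside the band. Section \ref{sec:band} covers that reading.

\noindent\textbf{Initial opinions.} The results hold simultaneously for all initial vectors with $x_i(0)\in X_{g(i)}$, so the distribution of initial opinions plays no role.

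\section{Theoretical Analysis}\label{sec:theory}

We state the two-agent result first and the approximation theorem second. Both follow from one deterministic statement, Proposition \ref{prop:det}.

\subsection{The Two-Agent System}

The two-agent system is
\begin{equation}\label{eq:two}
\dot y_g=\alpha(y_{\bar g}-y_g)+b\bigl(s(y_g)-y_g\bigr),\qquad g\in\{L,R\}.
\end{equation}
It is the case of \eqref{eq:dyn} in which each block has one agent, who gives weight $\beta$ to the other agent and $1-\beta$ to herself. This matrix is $\delta$-equitable for every $\delta\ge0$.

\begin{definition}\label{def:cond}
For $x_L<0<x_R$, let\footnote{We read $0^0=1$. This includes the case $\beta=0$, in which condition CO never holds.}
\[
G=(2\alpha+b)(x_R-x_L)-2b,\qquad I=|x_L+x_R|,\qquad H=b^{1-2\alpha/b}\alpha^{2\alpha/b}I^{1+2\alpha/b}.
\]
The pair $(x_L,x_R)$ satisfies \emph{condition PD} if $G<bI$ or $G>H$. It satisfies \emph{condition CO} if $bI<G<H$. We define three sets of such pairs, each with a vector $\mathbf e=(e_L,e_R)$:
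\begin{center}
\begin{tabular}{lll}
$X_{PD}$: & PD holds, & $\mathbf e=(-\mu,\mu)$;\\
$X_{COP}$: & CO holds and $x_L+x_R>0$, & $\mathbf e=(1,1)$;\\
$X_{CON}$: & CO holds and $x_L+x_R<0$, & $\mathbf e=(-1,-1)$.
\end{tabular}
\end{center}
\end{definition}

\begin{theorem}\label{thm:two}
If $(x_L,x_R)$ belongs to one of these three sets, then for all sufficiently small $\epsilon>0$ the solution of \eqref{eq:two} started at $(x_L,x_R)$ converges to the associated vector $\mathbf e$.
\end{theorem}

\citet{CILA} define $X_{COP}$ and $X_{CON}$ by the consensus that the two-agent system reaches. Condition CO forces $I>0$, so Theorem \ref{thm:two} shows that their definition agrees with ours for pairs of opposite signs. These are the only pairs that can occur in their theorem, because their conditions exclude zero opinions.

\subsection{The Stochastic Block Model with Two Blocks}

Now let each block have $n$ agents. Edges are present independently, with probability $p(n)$ inside a block and $q(n)$ between the blocks. Given the adjacency matrix $A_n$, let $N(i)$ be the set of neighbors of $i$. Put $w_{ij}=1/|N(i)|$ for $j\in N(i)$ and $w_{ij}=0$ otherwise, except that $w_{ii}=1$ if $i$ is isolated. Let $C_{\delta,n}$ be the set of adjacency matrices for which $W$ is $\delta$-equitable.

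\begin{theorem}\label{thm:main}
Suppose that $p(n)+q(n)$ is $\omega(\ln(n)/n)$ and that $q(n)/(p(n)+q(n))\to\beta$. Suppose that $X_L\times X_R$ is contained in one of $X_{PD}$, $X_{COP}$, $X_{CON}$, and let $\mathbf e$ be the associated vector. Then there is an $\epsilon_0>0$ with the following property. For every $\epsilon'>0$ there are $\delta,T>0$ such that $\lim_{n\to\infty}\mathbb P(C_{\delta,n})=1$ and
\begin{equation}\label{eq:goal}
|x_i(t)-e_{g(i)}|\le\epsilon'\qquad\text{for every agent $i$ and every $t\ge T$,}
\end{equation}
for all $\epsilon\in(0,\epsilon_0]$, all $n$, all $A_n\in C_{\delta,n}$, and all initial vectors with $x_i(0)\in X_{g(i)}$.
\end{theorem}

This contains all three cases of Theorem 2 of \citet{CILA}. It is slightly stronger in two respects: the density assumption is needed only for $p+q$, and $\delta$ and $T$ do not depend on $\epsilon$. Randomness enters only through the statement $\mathbb P(C_{\delta,n})\to1$. The rest is the following proposition.

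\begin{proposition}\label{prop:det}
Let $X_L$, $X_R$ and $\mathbf e$ be as in Theorem \ref{thm:main}. There is an $\epsilon_0>0$ such that, for every $\epsilon'>0$, there are $\delta,T>0$ for which \eqref{eq:goal} holds for all $\epsilon\in(0,\epsilon_0]$, all $\delta$-equitable $W$ of any size, and all initial vectors with $x_i(0)\in X_{g(i)}$.
\end{proposition}

In outline, we start the linear system with recommendations $(-1,1)$ at the lowest possible initial opinions. Its right coordinate stays positive under PD and under positive CO, and this is all that is needed for it to bound the network from below. Under PD it converges to $(-\mu,\mu)$. Under positive CO its left coordinate is positive at some time. At that time the entire network is positive, and we restart the comparison with recommendations $(1,1)$.

\subsection{The Width of the Band}\label{sec:band}

The proof of Theorem \ref{thm:main} is independent of this subsection. Here we show that, if convergence of the two-agent system is assumed, the same comparison works at any given $\epsilon$.

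\begin{proposition}\label{prop:any}
Fix $\epsilon>0$. Suppose that the solutions of \eqref{eq:two} started at $(\min X_L,\min X_R)$ and at $(\max X_L,\max X_R)$ converge to the same vector $\mathbf e$, with $|e_L|,|e_R|>\epsilon$. Then for every $\epsilon'>0$ there are $\delta,T>0$ such that \eqref{eq:goal} holds for all $\delta$-equitable $W$ and all initial vectors with $x_i(0)\in X_{g(i)}$. In particular it holds on $C_{\delta,n}$, whose probability tends to one under the assumptions of Theorem \ref{thm:main} on $p$ and $q$.
\end{proposition}

\section{Conclusions}

The two-agent approximation needs only that all agents give nearly the same weight to the opposite block. Given this, a linear system with frozen recommendations controls every opinion at all times. The proof of Proposition \ref{prop:det} also shows that, for small $\epsilon'$, one may take $\delta$ proportional to $\epsilon'$ and $T$ of order $\ln(1/\epsilon')$. In sparser networks some agents have atypical neighborhoods, and it would be interesting to know whether a similar bound holds for most agents.

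\appendix

\section{Proofs in Section \ref{sec:theory}}

\subsection{Supporting Lemmas}\label{ap:lemmas}

For frozen recommendations $\sigma=(\sigma_L,\sigma_R)\in\{-1,1\}^2$, consider the linear system
\begin{equation}\label{eq:lin}
\dot y_g=\alpha(y_{\bar g}-y_g)+b(\sigma_g-y_g),\qquad g\in\{L,R\}.
\end{equation}
The first lemma is the core of the proof. It requires nothing of a block with $\sigma_g=-1$.

\begin{lemma}\label{lem:comp}
Let $W$ be $\delta$-equitable, let $x$ solve \eqref{eq:dyn}, and let $y$ solve \eqref{eq:lin} with $|y_R-y_L|\le D$ at all times. Let $\eta>aD\delta/b$, and suppose that $y_g\ge\epsilon+\eta$ at all times for each block $g$ with $\sigma_g=1$. If $x_i(0)\ge y_{g(i)}(0)$ for all $i$, then
\[
x_i(t)>y_{g(i)}(t)-\eta\qquad\text{for all $i$ and all $t\ge0$.}
\]
\end{lemma}

\begin{proof}
Put $z_i=x_i-y_{g(i)}$ and write $g=g(i)$. Since $\sum_jw_{ij}(y_{g(j)}-y_g)=\beta_i(y_{\bar g}-y_g)$, subtracting \eqref{eq:lin} from \eqref{eq:dyn} gives
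\begin{equation}\label{eq:key}
\dot z_i=a\sum_jw_{ij}(z_j-z_i)+a(\beta_i-\beta)(y_{\bar g}-y_g)+b\bigl(s(x_i)-\sigma_g\bigr)-bz_i .
\end{equation}
If the claim fails, there is a first time $t>0$ at which some $z_i$ equals $-\eta$. At that time $\dot z_i\le0$ and $z_j\ge z_i$ for all $j$. Moreover $s(x_i)\ge\sigma_g$. This is automatic if $\sigma_g=-1$, and if $\sigma_g=1$ it holds because $x_i=y_g-\eta\ge\epsilon$. The four terms of \eqref{eq:key} are therefore at least $0$, $-aD\delta$, $0$ and $b\eta$. Hence $\dot z_i>0$, a contradiction.
\end{proof}

The second lemma translates conditions PD and CO into signs of the linear trajectory.

\begin{lemma}\label{lem:lin}
Let $y$ solve \eqref{eq:lin} with $\sigma=(-1,1)$ and $y(0)\in X_{PD}\cup X_{COP}$. Then
\[
y(t)\to(-\mu,\mu),\qquad 0<y_R-y_L\le\max\{y_R(0)-y_L(0),2\},\qquad \inf_{t\ge0}y_R(t)>0 .
\]
If $y(0)\in X_{COP}$, then also $y_L(t^*)>0$ for some $t^*>0$.
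\end{lemma}

\begin{proof}
Let $k=2\alpha/b$, so that $\mu=1/(k+1)$. The mean $m=(y_R+y_L)/2$ and the half-gap $d=(y_R-y_L)/2$ satisfy $\dot m=-bm$ and $\dot d=b(1-(k+1)d)$. With $\tau=\exp(bt)$ and $Z=(k+1)d(0)-1$, we get
\[
m=m(0)/\tau,\qquad d=\mu\,(1+Z\tau^{-k-1}).
\]
So $m\to0$, and $d$ moves monotonically from $d(0)>0$ to $\mu\in(0,1]$. This proves the first two claims, and it reduces the third to showing that $y_R(t)>0$ for every $t$.

Put $M=|m(0)|$. Then
\[
d-|m|=\mu\,\tau^{-k-1}\bigl(Z-\varphi(\tau)\bigr),\qquad\text{where }\varphi(\tau)=\tau^k\bigl((k+1)M-\tau\bigr).
\]
Since $\varphi'(\tau)=(k+1)\tau^{k-1}(kM-\tau)$, the maximum of $\varphi$ on $[1,\infty)$ is $\varphi(1)$ if $kM\le1$, and it is $\varphi(kM)=M(kM)^k$ if $kM>1$. The initial opinions have opposite signs, so $d(0)>M$, that is, $Z>\varphi(1)=M+(kM-1)$. Finally, the quantities in Definition \ref{def:cond} are
\[
G=2bZ,\qquad bI=2bM,\qquad H=2bM(kM)^k .
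\]

Suppose that $y(0)\in X_{PD}$. If $kM\le1$, then $Z>\varphi(1)=\max\varphi$. If $kM>1$, then $Z>\varphi(1)>M$, so PD requires $Z>M(kM)^k=\max\varphi$. In both cases $y_R\ge d-|m|>0$ at all times.

Suppose that $y(0)\in X_{COP}$. Then $m>0$, so $y_R=d+m>0$. Condition CO reads $M<Z<M(kM)^k$, which forces $kM>1$ and $Z<\varphi(kM)$. Hence $y_L=|m|-d>0$ when $\tau=kM$.
\end{proof}

The third lemma is the standard concentration of degrees.

\begin{lemma}\label{lem:conc}
If $p(n)+q(n)$ is $\omega(\ln(n)/n)$ and $q(n)/(p(n)+q(n))\to\beta$, then $\mathbb P(C_{\delta,n})\to1$ for every $\delta>0$.
\end{lemma}

\begin{proof}
The Chernoff bound \citep[Theorem 2.1]{JLR} states that a binomial variable $B$ satisfies $\mathbb P(|B-\mathbb EB|\ge u)\le2\exp(-u^2/(2\mathbb EB+2u/3))$ for $u>0$. Let $\lambda=n(p+q)$ and $\gamma=3\sqrt{\ln(n)/\lambda}$, so that $\gamma\to0$. Let $U_i$ and $V_i$ count the neighbors of $i$ in her own block and in the other block. Both are binomial with mean at most $\lambda$. Once $\gamma\le1$, each of these $4n$ counts deviates from its mean by $\gamma\lambda$ or more with probability at most $2\exp(-\gamma^2\lambda/3)=2n^{-3}$. Thus, with probability at least $1-8n^{-2}$, we have $U_i/\lambda=1-\beta+o(1)$ and $V_i/\lambda=\beta+o(1)$ uniformly in $i$. On this event $\beta_i=V_i/(U_i+V_i)=\beta+o(1)$ uniformly in $i$.
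\end{proof}

\subsection{Proofs of Proposition \ref{prop:det} and Theorems \ref{thm:two} and \ref{thm:main}}\label{ap:main}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Since $s$ is odd, negating all opinions and exchanging the names of the blocks gives another solution of \eqref{eq:dyn}, with the same $\beta_i$. The map $(x_L,x_R)\mapsto(-x_R,-x_L)$ preserves $X_{PD}$, exchanges $X_{COP}$ with $X_{CON}$, and sends $\mathbf e$ to the vector associated with the image. This reflection turns upper bounds into lower bounds. It therefore suffices to prove $x_i(t)\ge e_{g(i)}-\epsilon'$ for $t\ge T$ in each of the three cases. We then take the smaller $\epsilon_0$, the smaller $\delta$ and the larger $T$ of an instance and its reflection.

Let $\ell=(\ell_L,\ell_R)=(\min X_L,\min X_R)$ and $D=\max\{\ell_R-\ell_L,2\}$. In each case we choose a constant $c>0$ that does not depend on $\epsilon'$, and we set
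\[
\epsilon_0=c,\qquad \eta=\min\{c,\epsilon'/2\},\qquad \delta=\frac{b\eta}{2aD}.
\]
Then $\eta>aD\delta/b$, and $\epsilon+\eta\le2c$ for all $\epsilon\le\epsilon_0$.

\textbf{Case 1: $\ell\in X_{CON}$.} Take $c=1$. Apply Lemma \ref{lem:comp} with $\sigma=(-1,-1)$ to the solution $y_L=y_R=-1+(1+\ell_L)\exp(-bt)$, which starts at the lowest possible opinion and converges to $\mathbf e$.

\textbf{Case 2: $\ell\in X_{PD}$.} Let $y$ be the solution in Lemma \ref{lem:lin} with $y(0)=\ell$, and take $c=\frac13\inf y_R$. Lemma \ref{lem:comp} applies to $y$ with $\sigma=(-1,1)$, and $y$ converges to $\mathbf e$.

\textbf{Case 3: $\ell\in X_{COP}$.} Let $\tilde y$ be the solution in Lemma \ref{lem:lin} with $\tilde y(0)=\ell$, and take $c=\frac13\min\{\inf\tilde y_R,\ \tilde y_L(t^*)\}$. Note that $c\le\mu/3\le1/3$. Lemma \ref{lem:comp} with $\sigma=(-1,1)$ gives $x_i(t^*)>3c-\eta\ge2c$ for every agent. Apply Lemma \ref{lem:comp} again from time $t^*$, with $\sigma=(1,1)$, to the solution $y_L=y_R=1-(1-2c)\exp(-b(t-t^*))$. This solution starts at $2c$, stays at or above $2c$, and converges to $\mathbf e$.

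In each case $x_i(t)>y_{g(i)}(t)-\epsilon'/2$ for all $t\ge0$ (for all $t\ge t^*$ in Case 3). Here $y$ converges to $\mathbf e$, and neither $y$ nor $t^*$ depends on $\epsilon$, $W$ or $x(0)$. Choose $T>0$, with $T\ge t^*$ in Case 3, so that $y_g(t)\ge e_g-\epsilon'/2$ for both blocks and all $t\ge T$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:two} and \ref{thm:main}]
Theorem \ref{thm:main} is Proposition \ref{prop:det} combined with Lemma \ref{lem:conc}. For Theorem \ref{thm:two}, apply Proposition \ref{prop:det} with $X_L=\{x_L\}$ and $X_R=\{x_R\}$. The two-agent matrix is $\delta$-equitable for every $\delta$, so \eqref{eq:goal} holds for every $\epsilon'>0$ with a suitable $T$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:any}}

\begin{proof}
By the same reflection, it suffices to prove the lower bound. Let $y$ solve \eqref{eq:two} from $(\min X_L,\min X_R)$. Since $y$ converges, $|y_R-y_L|\le D$ for some $D>0$. Choose $\eta>0$ with $2\eta\le\min\{\epsilon',|e_L|-\epsilon,|e_R|-\epsilon\}$. Choose $T>0$ with $|y_g(t)-e_g|\le\eta$ for both blocks and all $t\ge T$. Define
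\[
r(t)=\eta\exp\bigl(-(b/\epsilon)\max\{T-t,0\}\bigr),\qquad \delta=\frac{b\,r(0)}{2aD}.
\]
The left derivative $r'(t)$ equals $(b/\epsilon)r(t)$ for $t\le T$ and $0$ for $t>T$.

Identity \eqref{eq:key} holds for $z_i=x_i-y_{g(i)}$ with $s(y_g)$ in place of $\sigma_g$. Suppose that there is a first time $t>0$ at which some $z_i$ equals $-r(t)$. Then $\dot z_i+r'\le0$ and $z_j\ge z_i$ for all $j$. The third term of \eqref{eq:key} is at least $-r'(t)$. For $t\le T$ this holds because $s$ is $(1/\epsilon)$-Lipschitz. For $t>T$ it holds because $x_i$ and $y_g$ both lie within $2\eta$ of $e_g$, where $s$ is constant. Hence $\dot z_i+r'\ge-aD\delta+b\,r(0)>0$, a contradiction.

It follows that $x_i(t)>y_{g(i)}(t)-\eta\ge e_{g(i)}-\epsilon'$ for all $t\ge T$. The last sentence of the proposition follows from Lemma \ref{lem:conc}.
\end{proof}

\end{document}
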